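\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\foc}{\mathfrak{foc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\title{An exact form of the Thompson--Lyons transfer lemma}
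\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A necessary and sufficient condition is given for an element to lie in the
focal subgroup of a saturated fusion system, in terms of the conjugates of its
powers alone. This extends the Thompson--Lyons transfer lemma to elements of
any order and to arbitrary quotients of the Sylow subgroup. A converse
determines all the ways in which these conjugates can be distributed over such
a quotient.
\end{abstract}

\maketitle

Thompson's transfer lemma \cite[Lemma~5.38]{Thompson} states that in a finite
group with no subgroup of index $2$, every class of involutions meets every
maximal subgroup of a Sylow $2$-subgroup. It was refined by Harada and by
Goldschmidt, and Lyons extended it to odd primes and to noncyclic quotients
\cite[Proposition~15.15]{GLS2}, \cite[Chapter~2, Lemma~3.1]{GLS6}. The most
general version known to us is due to Lynd \cite[Theorem~TL]{Lynd}, whose paper
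also gives the history. It concerns a saturated fusion system $\F$ on a finite
$p$-group $S$, a normal subgroup $T$ with $S/T$ abelian, and an element
$u\in\foc(\F)-T$. It produces a fully centralized $\F$-conjugate of $u$ in $T$
under two assumptions:
\begin{enumerate}
\item[(1)] no element of $S-T$ has smaller order than $u$;
\item[(2)] the nontrivial cosets of $T$ which contain a fully centralized
$\F$-conjugate of $u$ are linearly independent in $\Omega_1(S/T)$.
\end{enumerate}
Lynd's examples show that neither assumption can simply be deleted. We prove an
identity which holds without any of these hypotheses, which has the lemma as a
special case, and which characterizes the elements of $\foc(\F)$.

Let $\Zp$ be the ring of rationals with denominator prime to $p$. By a
\emph{character} of a finite $p$-group we mean a homomorphism $\lambda$ to
$\Q/\Zp$. Each value $\lambda(x)$ has a unique representative
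$\{\lambda(x)\}\in[0,1)$ whose denominator is a power of $p$. Let
\[
\delta_\lambda(x)=\lfloor p\{\lambda(x)\}\rfloor
\]
be its first digit in base $p$. Write $x^\F$ for the set of $\F$-conjugates of
$x$.

\begin{thmA}
Let $\F$ be a saturated fusion system on the finite $p$-group $S$. For $u\in S$
and a character $\lambda$ of $S$, define a rational number by the finite sum
\[
\tau_\lambda(u)=\sum_{k\geq0}\frac{1}{p^{k+1}}\cdot
\frac{1}{|(u^{p^k})^\F|}\sum_{x\in(u^{p^k})^\F}\delta_\lambda(x).
\]
Then $u\mapsto\tau_\lambda(u)+\Zp$ is a homomorphism from $S$ to $\lambda(S)$.
Moreover, $u\in\foc(\F)$ if and only if $\tau_\lambda(u)\in\Zp$ for every
character $\lambda$ of $S$.
\end{thmA}

For example, let $p=2$ and $|S:T|=2$, and let $t_k$ be the proportion of the
$\F$-conjugates of $u^{2^k}$ which lie outside $T$. If $u\in\foc(\F)$, then
$t_0/2+t_1/4+t_2/8+\cdots$ has odd denominator. For an involution this rules
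out $t_0=1$, which is Thompson's lemma. Lynd's example for (1) is an element of
order $4$ in $SL_3(2)$, with $T$ a four group. There $t_0=1$ and $t_1=2/5$, and
the sum is $3/5$.

To state a consequence in the traditional form, define the \emph{depth} $d(x)$
of $x\in S$ by
\[
p^{d(x)}\,|C_S(x)|=\max\{\,|C_S(y)|\mid y\in x^\F\,\}.
\]
The fully centralized elements are those of depth $0$.

\begin{thmB}
Let $\F$ be a saturated fusion system on the finite $p$-group $S$, let $T$ be
any normal subgroup of $S$, and let $u\in\foc(\F)$. Assume one of the
following:
\begin{enumerate}
\item[(1a)] for each $k\geq1$, all $\F$-conjugates of $u^{p^k}$ lie in $T$;
\item[(1b)] $\Phi(S)\leq T$, and for each $k\geq1$, the $\F$-conjugates of
$u^{p^k}$ of depth exactly $k$ lie in $T$.
\end{enumerate}
Let $v_1,\dots,v_n$ represent the $S$-classes of those $v\in u^\F$ for which
$\gen v$ is fully $\F$-normalized. Then $n$ is prime to $p$ and
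\[
v_1v_2\cdots v_n\in S'T.
\]
In particular, some $v_i$ lies in $T$ provided that
\begin{enumerate}
\item[($2'$)] no product of the $v_i$ outside $T$, with repetitions allowed and
with the number of factors prime to $p$, lies in $S'T$.
\end{enumerate}
\end{thmB}

This contains Lynd's theorem: (1) implies (1a), (2) implies ($2'$) when $S/T$
is abelian, and fully normalized subgroups are fully centralized. When $p=2$
and $T$ is maximal, Theorem~A also gives a parity statement with no hypothesis
on the powers of $u$ (Corollary~\ref{C:parity}).

Our last theorem shows that nothing more can be said in general about the
images of these conjugates in $S/T$. Let $R$ be a finite $p$-group and $\Cl(R)$
its set of conjugacy classes. Given $\F$, an epimorphism $\pi\colon S\to R$ and
$u\in S$, the \emph{profile} of $u$ is the sequence $(\mu_k)_{k\geq0}$, where
$\mu_k(K)$ is the proportion of $x\in(u^{p^k})^\F$ with $\pi(x)$ in the class
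$K$. For a function $h$ on $\Cl(R)$, let $h^{(p)}(K)$ be the sum of $h(L)$ over
the classes $L$ whose $p$th powers lie in $K$.

\begin{thmC}
Let $R$ be a finite $p$-group, and let $(\mu_k)_{k\geq0}$ be rational
probability distributions on $\Cl(R)$, all but finitely many of which are
concentrated on $\{1\}$. Then $(\mu_k)$ is the profile of an element
$u\in\foc(\F)$, for some saturated $\F$ and some $\pi$, if and only if the
following hold for all classes $K$ and all characters $\lambda$ of $R$:
\begin{enumerate}
\item[(a)] if $k\geq1$ and $\mu_{k-1}^{(p)}(K)>0$, then $\mu_k(K)>0$;
\item[(b)] $\mu_0(K)\in\Zp$, and $\mu_k(K)-\mu_{k-1}^{(p)}(K)\in p^k\Zp$ for
$k\geq1$;
\item[(c)] $\sum_{k\geq0}p^{-k-1}\sum_{L\in\Cl(R)}\mu_k(L)\delta_\lambda(L)
\in\Zp$.
\end{enumerate}
In that case $\F$ may be taken to be the fusion system of a finite perfect
group generated by the conjugates of $u$, in such a way that $\pi$ maps the
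fully centralized conjugates of $u$ onto the union of the classes $K$ with
$\mu_0(K)\notin p\Zp$.
\end{thmC}

Conditions (a) and (b) hold for all elements of $S$, so the relation in
Theorem~A is the only further restriction which comes from membership of the
focal subgroup. It follows that for every quotient $S/T$, abelian or not,
($2'$) is the weakest condition on cosets that can replace (2); see
Corollary~\ref{C:sharp}. We make no claim about which profiles occur in simple
fusion systems. Our terminology for fusion systems is that of \cite{AKO}.

\section{Bisets and averages}

Like Lynd, we work with the transfer defined by a characteristic biset. Its
kernel was identified with the focal subgroup by D\'iaz, Glesser, Park and
Stancu \cite[Lemma~2.6]{DGPS}. Under hypothesis (1), the argument of Lyons and
Lynd writes the transfer of $u$ as a product of fully centralized conjugates,
with unspecified exponents whose sum is prime to $p$. We shall compute the
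transfer exactly, for every $u$. The starting point is its classical evaluation
by cycles, which we set up in a form that will serve again in
Section~\ref{S:wreath}. Maps are written on the left, and a class function is
also regarded as a function on classes.

Let the finite $p$-group $R$ act freely on the right of a finite set $X$, and
let $\Gamma$ be the group of permutations of $X$ which commute with $R$. Choose
representatives $\xi_1,\dots,\xi_n$ for the orbits of $R$. For $g\in\Gamma$,
write $g\xi_i=\xi_{\bar g(i)}g_i$ with $\bar g\in\Sym(n)$ and $g_i\in R$. This
identifies $\Gamma$ with $R^n\rtimes\Sym(n)$. Since
$(gh)_i=g_{\bar h(i)}h_i$, each character $\lambda$ of $R$ gives a homomorphism
\[
\tr_\lambda\colon\Gamma\to\lambda(R),\qquad
\tr_\lambda(g)=\sum_{i=1}^n\lambda(g_i).
\]
Let $O$ be a cycle of $g$ on $X/R$. If $\xi R\in O$, then
$g^{|O|}\xi=\xi s_O$ for a unique $s_O\in R$. The class of $s_O$ does not
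depend on $\xi$, and we call it the \emph{label} of $O$. In particular, fixed
points have labels. As $s_O$ is conjugate to the product of the $g_i$ along the
cycle, $\tr_\lambda(g)=\sum_O\lambda(s_O)$.

\begin{lemma}\label{L:cycles}
Let $u\in\Gamma$ be a $p$-element. For $K\in\Cl(R)$, let $c_k(K)$ be the number
of cycles of $u$ on $X/R$ with length $p^k$ and label $K$. Let $r_k(K)$ be the
number of fixed points of $u^{p^k}$ on $X/R$ with label $K$. Then
\begin{enumerate}
\item[(i)] $r_0=c_0$, and $r_k=r_{k-1}^{(p)}+p^kc_k$ for $k\geq1$;
\item[(ii)] $\tr_\lambda(u)=\sum_{k\geq0}p^{-k-1}\sum_K
r_k(K)\delta_\lambda(K)+\Zp$ for each character $\lambda$ of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $O$ be a cycle of $u$ of length $p^j$. If $k<j$, then $u^{p^k}$ fixes no
point of $O$. If $k\geq j$, it fixes all $p^j$ points, and the label of each is
the class of $s_O^{p^{k-j}}$. This gives (i). It also shows that $O$
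contributes
\[
\sum_{k\geq j}p^{j-k-1}\delta_\lambda\bigl(s_O^{p^{k-j}}\bigr)
=\sum_{i\geq0}p^{-i-1}\delta_\lambda\bigl(s_O^{p^i}\bigr)
\]
to the double sum in (ii). Since $\lambda(s^{p^i})=p^i\lambda(s)$, the number
$\delta_\lambda(s^{p^i})$ is the $(i+1)$st digit of $\{\lambda(s)\}$ in base
$p$. So the contribution of $O$ is $\{\lambda(s_O)\}$, and (ii) follows.
\end{proof}

Now let $\F$ be a saturated fusion system on $S$. We use the existence of a
characteristic biset in the following form.

\begin{theorem}[{\cite[Proposition~5.5]{BLO}}]\label{T:biset}
There is a finite $S$-$S$ biset $\Omega_0$ such that
\begin{enumerate}
\item[(i)] for each $\xi\in\Omega_0$, the group
$\{(x,y)\in S\times S\mid x\xi=\xi y\}$ is the graph of a morphism in $\F$;
\item[(ii)] for $P\leq S$ and $\varphi\in\Hom_\F(P,S)$, restricting the right
action along $\varphi$ and along the inclusion gives isomorphic $S$-$P$ bisets;
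\item[(iii)] $p$ does not divide $|\Omega_0|/|S|$.
\end{enumerate}
\end{theorem}

The next proposition is an integral approximation to the formula for the fixed
points of the characteristic idempotent, which is due to Reeh \cite{Reeh} and
to Boltje and Danz \cite{BD}; compare also \cite[Lemma~3.11]{RY}. We give a
short proof of what we need. The device of passing to a high power is
Ragnarsson's \cite{Ragnarsson}.

\begin{proposition}\label{P:average}
Let $N\geq1$. There are a finite $S$-$S$ biset $\Omega$, free on the right, and
integers $f(x)\equiv1\pmod{p^N}$ for $x\in S$, with the following property. For
each $K\in\Cl(S)$, the number of fixed points of $x$ on $\Omega/S$ with label
$K$ is
\[
f(x)\,\frac{|K\cap x^\F|}{|x^\F|}.
\]
\end{proposition}

\begin{proof}
To an $S$-$S$ biset $X$ which is free on the right, attach the matrix
\[
M_X(x,y)=\frac{|\{\xi\in X\mid x\xi=\xi y\}|}{|S|}\qquad(x,y\in S).
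\]
The number of fixed points of $x$ on $X/S$ with label $K$ is
$\sum_{y\in K}M_X(x,y)$. Let $Y$ be a second such biset. Each element
$[\xi,\eta]$ of $X\times_SY$ is represented by $|S|$ pairs. Furthermore
$x[\xi,\eta]=[\xi,\eta]z$ if and only if $x\xi=\xi y$ and $y\eta=\eta z$ for
some $y\in S$, and $y$ is then unique. Hence $X\times_SY$ is free on the right,
and $M_{X\times_SY}=M_XM_Y$.

By Theorem~\ref{T:biset}(i), $\Omega_0$ is free on both sides, and its matrix
$M$ satisfies $M(x,y)=0$ unless $y\in x^\F$. By Theorem~\ref{T:biset}(ii) with
$P=\gen y$, the entry $M(x,y)$ is unchanged when $y$ is replaced by an
$\F$-conjugate. The opposite biset $\Omega_0^{\mathrm{op}}$ has the transposed
matrix. So $\Omega_1=\Omega_0^{\mathrm{op}}\times_S\Omega_0$ has matrix
\[
M_1(x,z)=\sum_{y\in S}M(y,x)M(y,z),
\]
which vanishes unless $z\in x^\F$ and depends only on the $\F$-classes of $x$
and $z$. Thus $M_1$ is block diagonal, and every entry in the block of $x^\F$
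is $f_1(x)/|x^\F|$, where $f_1(x)$ is the row sum. This row sum counts the
fixed points of the $p$-element $x$ on $\Omega_1/S$, so
\[
f_1(x)\equiv|\Omega_1/S|=(|\Omega_0|/|S|)^2\not\equiv0\pmod p.
\]
Put $q=(p-1)p^{N-1}$, and let $\Omega$ be the product over $S$ of $q$ copies of
$\Omega_1$. Its matrix $M_1^q$ is block diagonal with entries
$f_1(x)^q/|x^\F|$, and we may take $f=f_1^q$.
\end{proof}

For $x\in S$, put $m(x)=\sum_Kp^{d(K)}$, where $K$ runs over the $S$-classes in
$x^\F$. For each such class,
\begin{equation}\label{E:weight}
\frac{|K|}{|x^\F|}=\frac{p^{d(K)}}{m(x)}.
\end{equation}
Proposition~\ref{P:average}, applied to a class of depth $0$, shows that $m(x)$
divides $f(x)$. Therefore $m(x)$ is prime to $p$. So is the number of classes
of depth $0$ in $x^\F$, which is congruent to $m(x)$ modulo $p$. These two facts
are known; see \cite[Theorem~7.4]{LS}.

\begin{lemma}\label{L:congruence}
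The profile of any $u\in S$, with respect to any epimorphism $\pi$, satisfies
conditions {\rm(a)} and {\rm(b)} of Theorem~{\rm C}. Moreover, each
$\F$-conjugate of $u^{p^k}$ outside $\Phi(S)$ has depth at least $k$.
\end{lemma}

\begin{proof}
Condition (a) holds because the $p$th power of a conjugate of $u^{p^{k-1}}$ is
a conjugate of $u^{p^k}$. Summation over the fibres of $\pi$ commutes with
$h\mapsto h^{(p)}$, so for (b) we may take $\pi$ to be the identity. Fix $k$,
and choose $\Omega$ as in Proposition~\ref{P:average} with $N>k$. In
Lemma~\ref{L:cycles} with $X=\Omega$ and $R=S$, we have
$r_j=f(u^{p^j})\mu_j$ for all $j$. Hence $\mu_j$ takes values in $\Zp$, and
$\mu_j\equiv r_j$ modulo $p^N\Zp$. Now (b) follows from
Lemma~\ref{L:cycles}(i).

Let $k\geq1$, and let $K\subseteq(u^{p^k})^\F$ be a class outside $\Phi(S)$.
Its members are not $p$th powers, so $\mu_{k-1}^{(p)}(K)=0$. Then
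$\mu_k(K)\in p^k\Zp$ by (b), and $d(K)\geq k$ by \eqref{E:weight}.
\end{proof}

\section{Proofs of Theorems A and B}

\begin{proof}[Proof of Theorem~{\rm A}]
Choose $N\geq1$ with $p^N\geq|S|$, and take $\Omega$ and $f$ from
Proposition~\ref{P:average}. Through the left action of $S$ on $\Omega$, we
regard $\tr_\lambda$ as a homomorphism $S\to\lambda(S)$. By
Lemma~\ref{L:cycles}(ii),
\[
\tr_\lambda(u)=\sum_{k\geq0}\frac{f(u^{p^k})}{p^{k+1}}\,A_k+\Zp,
\]
where $A_k$ is the average of $\delta_\lambda$ over $(u^{p^k})^\F$. We have
$A_k\in\Zp$ by \eqref{E:weight}, and $A_k=\delta_\lambda(1)=0$ for $k\geq N$.
For $k<N$, the integer $f(u^{p^k})-1$ is divisible by $p^{k+1}$. Each
$f(u^{p^k})$ may therefore be replaced by $1$, which gives
$\tr_\lambda(u)=\tau_\lambda(u)+\Zp$. This proves the first assertion.

By its definition $\tau_\lambda$ is constant on $\F$-classes. Since $\foc(\F)$
is generated by the elements $x^{-1}y$ with $y\in x^\F$, it follows that
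$\tau_\lambda(u)\in\Zp$ for $u\in\foc(\F)$. Suppose instead that
$u\notin\foc(\F)$. As $S/\foc(\F)$ is abelian, there is a character $\lambda$
which vanishes on $\foc(\F)$ but not at $u$. Then $\delta_\lambda$ is constant
on $\F$-classes, so
\[
\tau_\lambda(u)=\sum_{k\geq0}p^{-k-1}\delta_\lambda(u^{p^k})
=\{\lambda(u)\}\notin\Zp.\qedhere
\]
\end{proof}

For characters of order $p$, only one depth contributes for each power of $u$.

\begin{proposition}\label{P:frattini}
Let $u\in S$. For $k\geq0$, let $z_k$ be a product of representatives for the
$S$-classes of depth $k$ in $(u^{p^k})^\F$, and let $e_k$ be an integer with
$e_k\,m(u^{p^k})\equiv1\pmod p$. If $\lambda$ is a character of $S$ with
$p\lambda=0$, then
\[
\tau_\lambda(u)+\Zp=\sum_{k\geq0}e_k\lambda(z_k).
\]
Consequently $u\in\foc(\F)\Phi(S)$ if and only if
$\prod_{k\geq0}z_k^{e_k}\in\Phi(S)$.
\end{proposition}

\begin{proof}
Here $\delta_\lambda(x)=p\{\lambda(x)\}$, so \eqref{E:weight} gives
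\[
\tau_\lambda(u)=\sum_{k\geq0}\ \sum_{K\subseteq(u^{p^k})^\F}
\frac{p^{d(K)-k}}{m(u^{p^k})}\,\{\lambda(K)\}.
\]
If $d(K)<k$, then $K\subseteq\Phi(S)$ by Lemma~\ref{L:congruence}, and the term
is zero. If $d(K)>k$, the term lies in $\Zp$. The remaining terms give the
formula.

Thus $\prod_kz_k^{e_k}\in\Phi(S)$ exactly when $\tau_\lambda(u)\in\Zp$ for all
$\lambda$ with $p\lambda=0$. This holds for $u\in\foc(\F)\Phi(S)$ by Theorem~A,
since $\lambda(S)$ has order at most $p$. For any other $u$, it fails when
$\lambda$ is chosen to vanish on $\foc(\F)\Phi(S)$ but not at $u$, because then
$\tau_\lambda(u)=\{\lambda(u)\}$ as before.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm B}]
We may assume that $u\neq1$. Let $\mathcal K$ be the set of $S$-classes of
depth $0$ in $u^\F$, and let $\lambda$ be a character of $S$ which vanishes on
$T$. Under either hypothesis, $p\lambda(v)=0$ for all $v\in u^\F$. We claim
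that
\begin{equation}\label{E:sum}
\sum_{K\in\mathcal K}\lambda(K)=m(u)\tau_\lambda(u)+\Zp=0.
\end{equation}
The second equality is given by Theorem~A. Under (1b), the first follows from
Proposition~\ref{P:frattini}, as $z_k\in T$ for $k\geq1$. Under (1a), the terms
of $\tau_\lambda(u)$ with $k\geq1$ vanish, and so
$m(u)\tau_\lambda(u)=\sum_{K\subseteq u^\F}p^{d(K)}\{\lambda(K)\}$. The classes
of positive depth contribute integers to this sum, and the claim follows.

We next discard the classes which do not generate fully normalized subgroups.
For $v\in u^\F$, regard $\Aut_\F(\gen v)$ as a group of units modulo the order
of $u$. This abelian group is the same for all $v$. Let $U$ be its Sylow
$p$-subgroup, so that $\Aut_S(\gen v)\leq U$. The power maps $v\mapsto v^a$
with $a\in U$ preserve $u^\F$ and preserve centralizers, so $U$ acts on
$\mathcal K$. Each $a\in U$ is congruent to $1$ modulo $p$, so $\lambda$ is
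constant on the orbits. The class of $v$ is fixed if and only if
$\Aut_S(\gen v)=U$.

By saturation, if $\gen v$ is fully normalized, then $d(v)=0$ and
$\Aut_S(\gen v)=U$. The converse holds because
$|N_S(\gen v)|=|C_S(v)|\,|\Aut_S(\gen v)|$. Hence the fixed points of $U$ on
$\mathcal K$ are the classes of $v_1,\dots,v_n$. Every other orbit has length
divisible by $p$, and so contributes $0$ to \eqref{E:sum}. Therefore
\[
n\equiv|\mathcal K|\not\equiv0\pmod p
\qquad\text{and}\qquad\lambda(v_1\cdots v_n)=0.
\]
The kernels of the characters vanishing on $T$ intersect in $S'T$, so
$v_1\cdots v_n\in S'T$. If no $v_i$ lies in $T$, this product violates ($2'$).
\end{proof}

For $p=2$ every $e_k$ is odd, and Proposition~\ref{P:frattini} becomes the
following version of Thompson's lemma for elements of any order.

\begin{corollary}[{cf.\ \cite[Lemma~5.38]{Thompson}}]\label{C:parity}
Let $\F$ be a saturated fusion system on the finite $2$-group $S$, and let
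$u\in S$. Then $u\in\foc(\F)\Phi(S)$ if and only if, for each maximal subgroup
$T$ of $S$, the set
\[
\bigl\{\,y\in S-T\bigm| y\text{ is $\F$-conjugate to }u^{2^{d(y)}}\,\bigr\}
\]
is the union of an even number of $S$-classes.\qed
\end{corollary}

Hypothesis (1b) can sometimes be read off from $S$ alone, even when $u$ is not
of least order in $S-T$.

\begin{corollary}[{cf.\ \cite[Proposition~15.15]{GLS2}}]\label{C:deep}
Let $\F$ be a saturated fusion system on the finite $p$-group $S$, let
$\Phi(S)\leq T\leq S$, and let $u\in\foc(\F)-T$. If
$u^p\in\Phi(\Phi(C_S(u^p)))$, then {\rm(1b)} holds. If in addition the fully
centralized conjugates of $u$ all lie in $T\cup uT$, then $u$ has an
$\F$-conjugate $v\in T$ with $\gen v$ fully $\F$-normalized.
\end{corollary}

\begin{proof}
Write $\Phi^j$ for the $j$th iterate of $\Phi$, which preserves inclusions of
$p$-groups. Let $k\geq1$. Taking $p$th powers in the hypothesis gives
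\[
u^{p^k}\in\Phi^{k+1}(C_S(u^p))\leq\Phi^{k+1}(C_S(u^{p^k})).
\]
Let $w$ be a fully centralized conjugate of $u^{p^k}$, and put $P=C_S(w)$. For
each $y\in w^\F$, the extension axiom provides a morphism $C_S(y)\to P$ which
takes $y$ to $w$. The choice $y=u^{p^k}$ shows that $w\in\Phi^{k+1}(P)$.

Now let $y\in w^\F$ have depth $k$, and let $C\leq P$ be the image of $C_S(y)$.
As $|P:C|=p^k$, a chain of maximal subgroups from $P$ to $C$ shows that
$\Phi^k(P)\leq C$. Hence $w\in\Phi(C)$, and so
$y\in\Phi(C_S(y))\leq\Phi(S)\leq T$. This proves (1b). The additional
assumption implies ($2'$), so Theorem~B applies.
\end{proof}

The additional assumption is automatic when $|S:T|=2$. For instance, the
corollary applies when $S$ is semidihedral, $T$ is its cyclic maximal subgroup,
and $u\in\foc(\F)-T$ has order $4$. Hypothesis (1) fails there, because $S-T$
contains involutions.

\section{Wreath products and the converse}\label{S:wreath}

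Lemma~\ref{L:cycles}(i) can be solved for the numbers $c_k$. This allows us to
turn a prescribed profile into the cycle type of an element of a wreath
product, and then to recover the profile from one coordinate.

\begin{proof}[Proof of Theorem~{\rm C}]
Conditions (a) and (b) are necessary by Lemma~\ref{L:congruence}, and (c) is
necessary by Theorem~A applied to $\lambda\circ\pi$.

Assume (a)--(c). Choose $e\geq1$ such that $\mu_k$ is concentrated on $\{1\}$
for all $k\geq e$. By (b) and induction, all $\mu_k(K)$ lie in $\Zp$, so they
have a common denominator $D\geq1$ which is prime to $p$. Choose multiples
$f_0,\dots,f_e$ of $D$, each congruent to $1$ modulo $p^{e+1}$, with
$f_0\geq3D$ and $f_k>Df_{k-1}$ for $1\leq k\leq e$. Put $n=f_e$, so that
$n\geq5$. Define
\[
c_0=f_0\mu_0,\qquad
c_k=p^{-k}\bigl(f_k\mu_k-f_{k-1}\mu_{k-1}^{(p)}\bigr)\quad(1\leq k\leq e).
\]
These functions take integer values by (b). The values are nonnegative. Indeed,
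for $k\geq1$, if $\mu_k(K)=0$ then $c_k(K)=0$ by (a), and otherwise
$f_k\mu_k(K)\geq f_k/D>f_{k-1}$. For $1\leq k\leq e$, the total
$\sum_Kc_k(K)=(f_k-f_{k-1})/p^k$ is a positive multiple of $p$. Also
$\sum_{k,K}p^kc_k(K)=n$.

Let $\Gamma=R^n\rtimes\Sym(n)$. Choose $u\in\Gamma$ with exactly $c_k(K)$
cycles of length $p^k$ and label $K$, by placing a member of $K$ in one
coordinate of each such cycle and $1$ in the others. Then $u$ is a $p$-element.
Setting $f_k=n$ for $k>e$, we obtain from Lemma~\ref{L:cycles}(i) that
\begin{equation}\label{E:fixed}
r_k=f_k\mu_k\qquad(k\geq0).
\end{equation}
In particular $u^{p^e}$ fixes all $n$ points with trivial label, so
$u^{p^e}=1$.

\smallskip
\emph{The group.} Let $B=\{b\in R^n\mid b_1\cdots b_n\in R'\}$ and
$G=B\rtimes\Alt(n)$. This is the normal subgroup of $\Gamma$ on which the sign
and all the maps $\tr_\lambda$ are trivial. The permutation $\bar u$ is even:
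this is clear for odd $p$, and for $p=2$ it has an even number of nontrivial
cycles. By Lemma~\ref{L:cycles}(ii) and \eqref{E:fixed},
\[
\tr_\lambda(u)=\sum_{k=0}^{e-1}\frac{f_k}{p^{k+1}}
\sum_K\mu_k(K)\delta_\lambda(K)+\Zp.
\]
Each $f_k$ may be replaced here by $1$, so $\tr_\lambda(u)=0$ by (c). Thus
$u\in G$.

For $x\in R$ and $i\neq j$, let $b_{ij}(x)\in B$ have $x$ in position $i$,
$x^{-1}$ in position $j$, and $1$ elsewhere. These elements generate $B$, since
they can be used to clear every coordinate but the first, and
$[b_{12}(x),b_{13}(y)]=([x,y],1,\dots,1)$. For a third index $l$ we have
$b_{ij}(x)=b_{il}(x)b_{jl}(x)^{-1}$. This is a commutator in $G$, because
$b_{il}(x)$ and $b_{jl}(x)$ are conjugate under $\Alt(n)$. Hence $G$ is
perfect. Let $H$ be the normal closure of $u$ in $G$. As $\bar u\neq1$ and
$\Alt(n)$ is simple, $G=HB$. So $G/H$ is a perfect $p$-group, and $H=G$.

Since $p\nmid n$, some Sylow $p$-subgroup $P$ of $\Alt(n)$ fixes the point $1$.
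Then $S=BP$ is a Sylow $p$-subgroup of $G$, and $\pi(g)=g_1$ defines an
epimorphism $S\to R$. Put $\F=\F_S(G)$, and replace $u$ by a $G$-conjugate in
$S$; this does not affect \eqref{E:fixed}. By the focal subgroup theorem,
$\foc(\F)=S\cap G'=S$.

\smallskip
\emph{The profile.} Fix $k$. As $B\leq S$, the set $(u^{p^k})^\F$ is the
disjoint union of the sets
\[
Y_\sigma=\{\,y\in(u^{p^k})^G\mid\bar y=\sigma\,\}\qquad(\sigma\in P).
\]
Suppose $Y_\sigma$ is nonempty, and let $I$ be the set of fixed points of
$\sigma$. Then $1\in I$ and $|I|=f_k\geq3$. The subgroup $\Alt(I)$ of $G$ acts
on $Y_\sigma$ by conjugation, permuting the coordinates in $I$ transitively. So
for $K\in\Cl(R)$, the number of $y\in Y_\sigma$ with $y_i\in K$ is the same for
all $i\in I$. By \eqref{E:fixed}, the sum of these numbers over $I$ is
$|Y_\sigma|f_k\mu_k(K)$. The proportion of $y\in Y_\sigma$ with $\pi(y)\in K$
is therefore $\mu_k(K)$. This holds for each $\sigma$, so $u$ has the required
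profile.

\smallskip
\emph{Fully centralized conjugates.} By \eqref{E:weight}, $\mu_0(K)$ is the sum
of $p^{d(L)}/m(u)$ over the $S$-classes $L\subseteq u^\F$ with $\pi(L)=K$. If
$\mu_0(K)\notin p\Zp$, then one of these classes has depth $0$.

Conversely, let $v\in u^\F$ be fully centralized, with $\pi(v)\in K$. Let $J$
be the set of fixed points of $v$ with label $K$. Then $1\in J$ and
$|J|=f_0\mu_0(K)\geq3$. Some conjugate of $v$ under $R^n$ has equal entries in
all positions of $J$, and so commutes with $\Alt(J)$. As $G$ is normal in
$\Gamma$, it follows that $C_G(v)$, which preserves $J$, is transitive on $J$.
Now $C_S(v)$ is a Sylow $p$-subgroup of $C_G(v)$ and fixes $1$. Hence $p$ does
not divide $|J|$, and $\mu_0(K)\notin p\Zp$.
\end{proof}

We can now say exactly which sets of cosets may take the place of the linearly
independent sets in \cite[Theorem~TL]{Lynd}.

\begin{corollary}\label{C:sharp}
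Let $R$ be a finite $p$-group, and let $\mathcal X$ be a union of conjugacy
classes of elements of order $p$ in $R$. The following are equivalent.
\begin{enumerate}
\item[(i)] If $x_1,\dots,x_l\in\mathcal X$ and $x_1\cdots x_l\in R'$, then $p$
divides $l$.
\item[(ii)] Whenever $\F$ is a saturated fusion system on $S$, $T$ is the
kernel of an epimorphism $\pi\colon S\to R$, and $u\in\foc(\F)$ is an element
of least order in $S-T$ whose fully centralized conjugates outside $T$ are all
mapped into $\mathcal X$, then $u$ has a fully centralized conjugate in $T$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~B shows that (i) implies (ii). Suppose that $x_1\cdots x_l\in R'$ with
$x_i\in\mathcal X$ and $p\nmid l$. Let $\mu_0(K)$ be the proportion of indices
$i$ with $x_i\in K$, and let $\mu_k$ be concentrated on $\{1\}$ for $k\geq1$.
Conditions (a) and (b) of Theorem~C are clear. The sum in (c) is
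$l^{-1}\sum_i\{\lambda(x_i)\}$, which lies in $l^{-1}\Z\subseteq\Zp$. The
construction above, with $e=1$, gives an element $u\in\foc(\F)$ of order $p$
all of whose $\F$-conjugates are mapped into $\mathcal X$. So (ii) fails.
\end{proof}

\begin{remark}
No value of $k$ can be left out of (1a) or (1b), for any prime. Let
$R=\gen a$ have order $p$, fix $j\geq1$, and put $t=p^j/(p^{j+1}-1)$. Let
$\mu_0$ be concentrated on $a$, let $\mu_j$ have mass $t$ at $a$ and $1-t$ at
$1$, and let all other $\mu_k$ be concentrated on $1$. Conditions (a) and (b)
of Theorem~C hold, since $0<t<1$ and $t\in p^j\Zp$. The sum in (c) is
\[
\delta_\lambda(a)\Bigl(\frac1p+\frac{t}{p^{j+1}}\Bigr)
=\delta_\lambda(a)\,t\in\Zp.
\]
We obtain a fusion system with $\foc(\F)=S$, a maximal subgroup $T$ of $S$, and
an element $u\in S-T$ all of whose conjugates lie in $uT$. Yet every conjugate
of $u^{p^k}$ lies in $T$ for each $k\geq1$ other than $j$.
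\end{remark}

\begin{thebibliography}{99}

\bibitem{AKO}
M.~Aschbacher, R.~Kessar and B.~Oliver, \emph{Fusion systems in algebra and
topology}, London Math. Soc. Lecture Note Ser. 391, Cambridge University Press,
2011.

\bibitem{BD}
R.~Boltje and S.~Danz, A ghost ring for the left-free double Burnside ring and
an application to fusion systems, \emph{Adv. Math.} 229 (2012).

\bibitem{BLO}
C.~Broto, R.~Levi and B.~Oliver, The homotopy theory of fusion systems,
\emph{J. Amer. Math. Soc.} 16 (2003), 779--856.

\bibitem{DGPS}
A.~D\'iaz, A.~Glesser, S.~Park and R.~Stancu, Tate's and Yoshida's theorems on
control of transfer for fusion systems, \emph{J. London Math. Soc.} 84 (2011);
arXiv:1002.4343.

\bibitem{GLS2}
D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The classification of the finite
simple groups, Number 2}, Math. Surveys Monogr. 40.2, Amer. Math. Soc., 1996.

\bibitem{GLS6}
D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The classification of the finite
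simple groups, Number 6}, Math. Surveys Monogr. 40.6, Amer. Math. Soc., 2005.

\bibitem{LS}
T.~Lawrence and J.~Semeraro, On character tables for fusion systems,
arXiv:2510.09277.

\bibitem{Lynd}
J.~Lynd, The Thompson--Lyons transfer lemma for fusion systems, \emph{Bull.
London Math. Soc.} 46 (2014); arXiv:1303.5996.

\bibitem{Ragnarsson}
K.~Ragnarsson, Classifying spectra of saturated fusion systems, \emph{Algebr.
Geom. Topol.} 6 (2006); arXiv:math/0502092.

\bibitem{Reeh}
S.~P. Reeh, Transfer and characteristic idempotents for saturated fusion
systems, \emph{Adv. Math.} 289 (2016); arXiv:1306.4162.

\bibitem{RY}
S.~P. Reeh and E.~Yal\c{c}{\i}n, Representation rings for fusion systems and
dimension functions, \emph{Math. Z.} 288 (2018); arXiv:1603.08237.

\bibitem{Thompson}
J.~G. Thompson, Nonsolvable finite groups all of whose local subgroups are
solvable, \emph{Bull. Amer. Math. Soc.} 74 (1968), 383--437.

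\end{thebibliography}

\end{document}
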